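# Direct products of finitely generated co-Hopfian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A group is co-Hopfian if all its injective endomorphisms are surjective. We show that the direct product of two finitely generated co-Hopfian groups need not be co-Hopfian, even when the factors are equal and residually finite. More precisely, for every $m\ge1$ we construct a finitely generated residually finite group $G$ such that $G^k$ is co-Hopfian exactly when $k\le m$. We also show that the product can fail to be co-Hopfian when all finite powers of both factors are co-Hopfian.

## 1. Introduction

A group is *co-Hopfian* if every injective endomorphism is surjective, and *Hopfian* if every surjective endomorphism is injective (see Baer [2]). A direct factor of a co-Hopfian group is co-Hopfian. The product problem asks for the converse: is the direct product of two co-Hopfian groups co-Hopfian?

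Positive answers under additional hypotheses are given by Li [7]. Direct sums of Hopfian and co-Hopfian abelian groups are studied by Corner [3] and by Goldsmith and Gong [5]. Abelian groups cannot decide the finitely generated case, because a finitely generated co-Hopfian abelian group is finite. As far as we know, that case has remained open.

For the Hopf property, residual finiteness removes the difficulty: finitely generated residually finite groups are Hopfian by Malcev's theorem [8], and hence so are their finite products. Our main result shows that the co-Hopf property behaves differently.

**Theorem A.** *For every $m\ge1$, there is a nontrivial finitely generated residually finite group $G$ such that $G^m$ is co-Hopfian, while $G^{m+1}$ contains a copy of every finite direct power of $G$. In particular, $G^k$ is co-Hopfian if and only if $k\le m$.*

The case $m=1$ settles the product problem for finitely generated groups.

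**Corollary 1.1.** *There is a finitely generated residually finite co-Hopfian group $G$ such that $G\times G$ is not co-Hopfian.* ∎

One might hope to recover a positive answer by requiring all finite powers of the factors to be co-Hopfian. This also fails.

**Theorem B.** *For every $r\ge2$, there are finitely generated residually finite groups $G_1,\dots,G_r$ such that $G_1^{m_1}\times\dots\times G_r^{m_r}$ is co-Hopfian if and only if $m_i=0$ for some $i$.*

Consequently, passage to direct factors is the only constraint on which subproducts of a finite family are co-Hopfian.

**Theorem C.** *Let $\Delta$ be a nonempty family of subsets of $\{1,\dots,k\}$ which is closed under taking subsets. There are finitely generated residually finite groups $H_1,\dots,H_k$ such that $H_1^{m_1}\times\dots\times H_k^{m_k}$ is co-Hopfian if and only if $\{j:m_j>0\}\in\Delta$.*

We do not address the problem for finitely presented groups.

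Our groups are subdirect products of infinitely many finite simple groups, as in the construction of B. H. Neumann [10]. Powers of the smaller simple groups are embedded in the larger ones by fixed words, using a variant of the wreath product embedding of B. H. and H. Neumann [11]. The simple groups come from specializing a representation over a finitely generated ring to finite fields, as in [8]. Surjectivity is proved by the principle behind the Ax–Grothendieck theorem ([1], [6, §10.4]): an injective map is bijective on every finite subset that it preserves.

Section 2 computes the traces of a generic representation of a free product, and Section 3 specializes it to finite fields. Section 4 constructs the groups and gives a surjectivity criterion. Theorem A is proved in Section 5, and Theorems B and C in Section 6.

## 2. Free products and traces

### 2.1. Free products of finite groups

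Let $A$ be a free product of finitely many finite groups, each with a given generating set. Write $|g|$ for the word length with respect to the union of these sets. We use the following standard facts (see [13]).

* **(F1)** The length of an element is the sum of the lengths of the syllables of its reduced form. In particular, each conjugate of a factor $B$ can be written as $\gamma B\gamma^{-1}$ with $|\gamma b\gamma^{-1}|=2|\gamma|+|b|$ for all $b\in B\setminus\{1\}$.
* **(F2)** A nontrivial finite subgroup lies in exactly one conjugate of exactly one factor. Its normalizer lies in the same conjugate.
* **(F3)** The group $A$ is residually finite.
* **(F4)** If there are two factors, $A$ acts freely and transitively on the edges of its Bass–Serre tree. A cyclically reduced word with $2k$ syllables has translation length $2k$. If nontrivial elements $g,h$ fix vertices at distance $\delta$, then $gh$ has translation length $2\delta$.

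### 2.2. A generic representation

Let $C=\langle c\mid c^3\rangle$. In this section and the next, $B$ is a finite group of order $d\ge4$, and $A=B*C$. Let $\omega$ be a primitive cube root of unity, and consider the polynomial ring
$$\Lambda=\mathbb Z[\omega]\,[z_b: b\in B\setminus\{1\}].$$
We set $z_1=1$. On the free $\Lambda$-module with basis $(\varepsilon_b)_{b\in B}$, define an idempotent $E$ by $E\varepsilon_b=z_b\varepsilon_1$. The formulas
$$\rho(a)\varepsilon_b=\varepsilon_{ab}\quad(a\in B),\qquad \rho(c^i)=1+(\omega^i-1)E$$
define a representation $\rho\colon A\to \mathrm{GL}_d(\Lambda)$. Put
$$\Phi(g)=\operatorname{tr}\rho(g)\cdot\operatorname{tr}\rho(g^{-1})\in\Lambda .$$

**Lemma 2.1.** *If $g$ is conjugate into $B$ or $C$, then $\Phi(g)$ is constant. If $g$ is conjugate to a reduced word $b_1c^{i_1}\cdots b_kc^{i_k}$ with $k\ge1$, then $\Phi(g)$ has degree $2k$, and its homogeneous part of that degree is*
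$$3^k\prod_{j=1}^k z_{b_j}z_{b_j^{-1}} .$$
*Moreover, $\rho(g)$ is not scalar for $g\ne1$.*

*Proof.* The first assertion holds because $\operatorname{tr}E=1$. We have $E\rho(b)E=z_bE$ and $\operatorname{tr}(\rho(b)E)=z_b$. Expand $\rho(b_1c^{i_1}\cdots b_kc^{i_k})$. A term with $l$ factors $E$ has trace of degree at most $l$. The only term with $k$ such factors has trace $\prod_j(\omega^{i_j}-1)z_{b_j}$. The same computation for $g^{-1}$ gives the second assertion, since $(\omega-1)(\omega^{-1}-1)=3$.

If $\rho(g)$ is scalar, then $\Phi(g)=d^2$, so $g$ is conjugate into a factor. The defining formulas then give $g=1$. ∎

## 3. Specialization to finite fields

### 3.1. Simple quotients

We need three classical results. Here $p\ge5$ is prime and $d\ge4$.

* **(C1)** (Dickson; see [12, §2].) A subgroup of $\mathrm{GL}_2(\mathbb F_p)$ which does not contain $\mathrm{SL}_2(\mathbb F_p)$ lies in a Borel subgroup, lies in the normalizer of a Cartan subgroup, or has projective image $\mathrm{Alt}(4)$, $\mathrm{Sym}(4)$ or $\mathrm{Alt}(5)$. In each case it satisfies the law $[[x_1^{60},x_2^{60}],[x_3^{60},x_4^{60}]]=1$.
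* **(C2)** (McLaughlin [9].) An irreducible subgroup of $\mathrm{SL}_d(\mathbb F_p)$ generated by transvections is $\mathrm{SL}_d(\mathbb F_p)$ or a symplectic group $\mathrm{Sp}_d(\mathbb F_p)$.
* **(C3)** (See [4, Chapter IV].) The automorphism group of $\mathrm{PSL}_d(\mathbb F_p)$ is generated by conjugations by elements of $\mathrm{GL}_d(\mathbb F_p)$ and the inverse transpose.

**Proposition 3.1.** *Let $X\subset A$ be finite. For every sufficiently large prime $p\equiv1\pmod{6d}$, there is an epimorphism $\pi\colon A\to S=\mathrm{PSL}_d(\mathbb F_p)$ such that:*

1. *$\pi(g)\ne1$ for all $g\in X\setminus\{1\}$;*
2. *if $g,h\in X$ and some automorphism of $S$ sends $\pi(g)$ to $\pi(h)$, then $\Phi(g)=\Phi(h)$.*

*Proof.* For distinct $a,b\in B$, the subgroup $\langle aca^{-1},bcb^{-1}\rangle\cong C*C$ contains a nonabelian free group. Enlarge $X$ so that, for each such pair, it contains a nontrivial value on this subgroup of the word in (C1). Consider the following finitely many nonzero elements of $\Lambda$:

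* for each $g\in X\setminus\{1\}$, a nonzero off-diagonal entry of $\rho(g)$ or a nonzero difference of two diagonal entries;
* the nonzero differences $\Phi(g)-\Phi(h)$ with $g,h\in X$;
* the determinant $\det(z_{a^{-1}b})_{a,b\in B}$ and the elements $1-z_bz_{b^{-1}}$ for $b\ne1$.

The elements in the last item are nonzero because their constant term is $1$. Let $\delta$ be the product of all the listed elements. For large $p\equiv1\pmod{6d}$, the image of $\delta$ under a homomorphism $\mathbb Z[\omega]\to\mathbb F_p$ is a nonzero polynomial of degree less than $p$. Hence some homomorphism $\Lambda\to\mathbb F_p$ does not kill $\delta$. Specialize $\rho$ along it, and let $Q\le\mathrm{GL}_d(\mathbb F_p)$ be the image of $A$.

We claim that $Q\supset\mathrm{SL}_d(\mathbb F_p)$. The linear forms $\zeta_a$ given by $\zeta_a(\varepsilon_b)=z_{a^{-1}b}$ are a basis of the dual space, and $aca^{-1}$ acts by
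$$x\longmapsto x+(\omega-1)\zeta_a(x)\varepsilon_a .$$
For $a\neq b$, the inequality $1-z_{a^{-1}b}z_{b^{-1}a}\neq0$ gives
$$\mathbb F_p^d=P_{ab}\oplus K_{ab},\qquad P_{ab}=\langle\varepsilon_a,\varepsilon_b\rangle,\quad K_{ab}=\ker\zeta_a\cap\ker\zeta_b .$$
The image of $\langle aca^{-1},bcb^{-1}\rangle$ preserves $P_{ab}$, fixes $K_{ab}$ pointwise, and violates the law in (C1). It therefore contains $\mathrm{SL}(P_{ab})$, extended by the identity on $K_{ab}$.

Let $Q_0$ be the normal subgroup of $Q$ generated by its transvections. It contains all the groups $\mathrm{SL}(P_{ab})$. If a $Q_0$-invariant subspace contains $x\ne0$, choose $a$ with $\zeta_a(x)\ne0$. For every $b\ne a$, the vectors $hx-x$ with $h\in \mathrm{SL}(P_{ab})$ span $P_{ab}$. Thus $Q_0$ is irreducible.

If $Q_0$ were symplectic, the image of $c$ would be a symplectic similitude, since it normalizes $Q_0$. Its multiset of eigenvalues $\{\omega,1,\dots,1\}$ would then be invariant under $\lambda\mapsto\mu/\lambda$ for some $\mu$. This is impossible for $d\ge4$, so (C2) proves the claim.

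The determinants of elements of $Q$ are sixth roots of unity, hence $d$-th powers in $\mathbb F_p$. The projective image of $Q$ is therefore $S$, and this defines $\pi$. Assertion (1) follows from the choice of $\delta$. So does (2), because the function $M\mapsto\operatorname{tr}(M)\operatorname{tr}(M^{-1})$ is well defined on $S$ and, by (C3), invariant under its automorphisms. ∎

### 3.2. Automorphisms given by short words

Fix a generating set $Y$ of $B$ containing an element of order greater than $3$. Lengths in $A$ refer to $Y\cup\{c\}$.

**Corollary 3.2.** *Let $L\ge1$, and let $\pi$ be as in Proposition 3.1, where $X$ contains $B$ and the ball of radius $2L$. Let $\alpha\in\operatorname{Aut}(S)$. Suppose that for each $x\in Y\cup\{c\}$ we have $\alpha(\pi(x))=\pi(x')$ with $|x'|\le L$. Then $\alpha^2$ is conjugation by $\pi(g)$ for some $g$ with $|g|\le2L$.*

*Proof.* We may assume $1\notin Y$, so that all the $x'$ are nontrivial. For $x,y\in Y\cup\{c\}$, Proposition 3.1 gives
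$$\Phi(x')=\Phi(x),\qquad\Phi(x'y')=\Phi(xy).$$
By Lemma 2.1, $\Phi$ determines translation length in the Bass–Serre tree. By (F4), the elements $x'$ with $x\in Y$ therefore fix a common vertex, and $c'$ fixes an adjacent vertex. The stabilizer of the first vertex contains an element of order greater than $3$, so it is conjugate to $B$. Hence there is $\gamma\in A$ with
$$\gamma^{-1}x'\gamma=b_x\in B\quad(x\in Y),\qquad\gamma^{-1}c'\gamma=c^{\pm1}.$$
Comparing the terms of degree $2$ in $\Phi(x'c')=\Phi(xc)$ gives $b_x=x^{\pm1}$.

Write $\gamma=\gamma_0c^i$, where the reduced form of $\gamma_0$ does not end in $C$. Then $2|\gamma_0|+1=|c'|\le L$, so $|\gamma|\le L$. The automorphism $\beta=\pi(\gamma)^{-1}\alpha(\cdot)\pi(\gamma)$ sends each generator $\pi(x)$ to $\pi(x)^{\pm1}$. Thus $\beta^2=\mathrm{Id}$, and $\alpha^2$ is conjugation by $\pi(\gamma)\beta(\pi(\gamma))$. This element is represented by a word of length at most $2L$. ∎

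## 4. Towers of finite simple groups

Fix $r\ge2$. Let $F$ be the free group on
$$\Sigma=\{c\}\cup\{f_i,s_i,t_i:1\le i\le r\}.$$
Fix a power $e$ of $3$ with $e\ge(r+1)|\Sigma|$, and an injection $j\colon\{0,\dots,r\}\times\Sigma\to\mathbb Z/e$. We represent residues by integers in $[0,e)$.

A *marked group* is a finite group $S$ with an epimorphism $\pi\colon F\to S$ such that $\pi(x)^e=1$ for all $x\in\Sigma$. Lengths in a quotient of $F$ refer to the image of $\Sigma$.

### 4.1. A wreath product embedding

Let $I=(\mathbb Z/e)^2$. Define permutations $s,t$ of $I$ by
$$t(k,l)=(k,l+1),\qquad s(k,0)=(k+1,0),\qquad s(k,l)=(k,l)\quad(l\ne0).$$
They have order $e$ and generate the $3$-group $W=\mathbb Z/e\wr\mathbb Z/e$.

Given a marked group $(S,\pi)$, index the factors of $S^{r+1}$ by $0,\dots,r$. Let $q_{j(a,x)}\in S^{r+1}$ have entry $\pi(x)$ in position $a$ and $1$ elsewhere. Put $q_l=1$ for $l$ outside the image of $j$. Define $f\in(S^{r+1})^I$ by $f(0,l)=q_l$ and $f(k,l)=1$ for $k\ne0$. Then $f^e=1$. Set
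$$\mathcal B(S)=\langle f,s,t\rangle\le(S^{r+1})^I\rtimes W,$$
where $W$ acts by $(w\cdot h)(y)=h(w^{-1}y)$.

**Lemma 4.1.** *Let $u_l=(t^{-l}ft^ls)^e$.*

1. *There is an embedding $\iota\colon S^{r+1}\to\mathcal B(S)$ with $\iota(q_l)=u_l$ for all $l$.*
2. *Let $w$ be a word in $f,s,t$ with $k$ occurrences of $f^{\pm1}$ and with trivial image in $W$. Each $S$-coordinate of its value has the form $\pi(w')$, where $w'\in F$ has length at most $k$ and does not depend on $(S,\pi)$.*

*Proof.* Let $h=t^{-l}ft^l$. Then $u_l=h\,(s\cdot h)\cdots(s^{e-1}\cdot h)$. Its value at each point $(k,0)$ is $q_l$, and its value at any other point $y$ is $h(y)^e=1$. Let $\iota(q)$ be the function equal to $q$ at the points $(k,0)$ and to $1$ elsewhere. The $q_l$ generate $S^{r+1}$, so $\iota$ takes values in $\mathcal B(S)$. This proves (1).

In (2), the value of $w$ is a product of $k$ translates of $f^{\pm1}$. Each $S$-coordinate of such a translate is $1$ or $\pi(x)^{\pm1}$ with $x\in\Sigma$, according to a rule independent of $(S,\pi)$. ∎

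For $1\le i\le r$ and $0\le a\le r$, define $\varphi_{i,a}\in\operatorname{End}(F)$ by
$$\varphi_{i,a}(x)=u_{j(a,x)}(f_i,s_i,t_i)\qquad(x\in\Sigma).$$

### 4.2. Construction of a tower

A *diagram* consists of disjoint nonempty finite sets $V_0=\{o\},V_1,V_2,\dots$, together with *children*
$$v[i]\in V_{n-1}\cup\{\varnothing\}\qquad(v\in V_n,\ n\ge1,\ 1\le i\le r).$$
We require that each $v\ne o$ has at least one child other than $\varnothing$. Elements of $V_n$ have *level* $n$.

We attach a marked group $(S_v,\pi_v)$ to each $v$. Put $S_\varnothing=1$. Let $S_o$ be cyclic of order $9$, generated by $\pi_o(c)$, with all other letters sent to $1$. We also construct integers $1=\lambda_0\le\lambda_1\le\cdots$, and put
$$R_n=4n\lambda_{n-1}.$$

Suppose that the levels below $n$, and $\lambda_{n-1}$, have been constructed. For $v\in V_n$, set
$$B_{v,i}=\mathcal B(S_{v[i]}),\qquad A_v=B_{v,1}*\dots*B_{v,r}*C .$$
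Let $\sigma_v\colon F\to A_v$ send $c$ to $c$, and $f_i,s_i,t_i$ to the generators of $B_{v,i}$.

By (F3), there is a finite quotient $B_v$ of $B_{v,1}*\dots*B_{v,r}$ in which each factor embeds and no nontrivial element of length at most $R_n$ dies. Apply Proposition 3.1 to $B_v*C$, taking for $X$ the union of $B_v$ and the ball of radius $R_n$. We obtain
$$\pi_v\colon F\xrightarrow{\ \sigma_v\ }A_v\longrightarrow B_v*C\longrightarrow S_v=\mathrm{PSL}_{d_v}(\mathbb F_{p_v}),\qquad d_v=|B_v|.$$
By (F1),
$$\pi_v(w)=1\iff\sigma_v(w)=1\qquad\text{whenever }|w|\le R_n. \tag{4.1}$$

We choose the primes $p_v$, for $v\in V_n$, one after another. Each is to exceed all the numbers $d_u+1$ with $u\in V_n$, and the orders of all groups $S_u$ already constructed. It is also to be a primitive root modulo each prime already chosen at level $n$. By Dirichlet's theorem, these conditions are compatible with Proposition 3.1. The order formula for $\mathrm{PSL}_d(\mathbb F_p)$ then gives
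$$p_v\nmid|S_u|\qquad\text{for all }u\ne v\text{ of level at most }n. \tag{4.2}$$
In particular, the simple groups $S_v$ with $v\ne o$ are pairwise nonisomorphic.

Lemma 4.1 provides embeddings $\iota_{v,i}\colon S_{v[i]}^{\,r+1}\to S_v$ such that
$$\pi_v(\varphi_{i,a}(w))=\iota_{v,i}(1,\dots,\pi_{v[i]}(w),\dots,1)\qquad(w\in F), \tag{4.3}$$
with $\pi_{v[i]}(w)$ in position $a$. Note also that $\pi_o\circ\varphi_{i,a}$ is trivial. It remains to define $\lambda_n$.

**Lemma 4.2.** *For $n\ge1$ there is a normal subgroup $K_n$ of $F$, depending only on the levels up to $n$, which maps onto $\prod_{v\in V_n}S_v$. However the construction is continued, $\pi_u(K_n)=1$ for all $u$ of level different from $n$.*

*Proof.* For $v\in V_n$, choose a path $v=v_n,\dots,v_0=o$ with $v_{k-1}=v_k[i_k]$, and set
$$w_v=\varphi_{i_n,0}\circ\dots\circ\varphi_{i_1,0}(c^3).$$
Since $\pi_o(c^3)\ne1$, formula (4.3) gives $\pi_v(w_v)\ne1$.

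Now evaluate $\pi_u(w_v)$ by repeated use of (4.3). If we meet $\varnothing$, the value is $1$. Otherwise, if $u$ has level greater than $n$, we arrive at $\pi_{u'}(c^3)=1$ for some $u'\ne o$. If $u$ has level less than $n$, we arrive at $\pi_o$ applied to an element of the image of some $\varphi_{i,0}$, which again gives $1$.

Let $K_n$ be the normal closure of the $w_v$. The group $F$ maps onto $\prod_{v\in V_n}S_v$, because the factors are pairwise nonisomorphic simple groups. The image of $K_n$ is normal and projects nontrivially to every factor, so it is the whole product. ∎

Choose $\lambda_n\ge\lambda_{n-1}$ such that every element of $\prod_{v\in V_n}S_v$ is represented by a word in $K_n$ of length at most $\lambda_n$. This completes the construction. Observe that $\lambda_n$ is known before the diagram has to be specified above level $n$.

### 4.3. Simple subgroups consisting of short elements

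**Lemma 4.3.** *Let $v\in V_n$ with $n\ge1$, and let $4\ell\le R_n$. Let $T\le S_v$ be a nonabelian simple subgroup whose elements all have length at most $\ell$. Then there is an index $i$ with the following properties.*

1. *There is an embedding $\eta\colon T\to S_{v[i]}$ with $|\eta(g)|\le|g|$ for all $g\in T$. The inequality is strict when $g$ is an involution.*
2. *A single conjugate of $B_{v,i}$ contains $\sigma_v(w)$ for every word $w$ of length at most $\ell$ such that $\pi_v(w)$ normalizes $T$.*

*Proof.* By (4.1), each $g\in T$ has a unique lift $\tilde g\in A_v$ of length at most $\ell$, and $|\tilde g|=|g|$. Again by (4.1), these lifts form a subgroup $\tilde T\cong T$, which is normalized by every $\sigma_v(w)$ as in (2). Indeed, all the relations to be checked have length at most $4\ell$. By (F2), $\tilde T$ and its normalizer lie in some $\gamma B_{v,i}\gamma^{-1}$. This proves (2).

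By (F1), we may choose $\gamma$ so that $|\gamma^{-1}\tilde g\gamma|\le|g|$ for all $g\in T$. The simple group $\gamma^{-1}\tilde T\gamma$ has trivial image in the $3$-group $W$. It therefore lies in a direct power of $S_{v[i]}$ and projects injectively to some coordinate. Let $\eta$ be the resulting embedding.

By Lemma 4.1(2), $|\eta(g)|$ is at most the number of letters $f^{\pm1}$ in a shortest word for $\gamma^{-1}\tilde g\gamma$. If $g$ is an involution, that word contains some other letter, because $f$ has odd order. ∎

### 4.4. A surjectivity criterion

For $U\subset\bigcup_{n\ge1}V_n$, let $G(U)$ be the image of $F$ in $\prod_{v\in U}S_v$. This group is finitely generated and residually finite. Consider a product
$$\Gamma=G(U_1)\times\dots\times G(U_m),$$
generated by the union of the generating sets of its factors. Its coordinates are indexed by the pairs $(a,v)$ with $v\in U_a$.

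By Lemma 4.2, $\Gamma$ contains the copy of $S_v$ supported at each coordinate $(a,v)$. We call these copies the *simple factors* of $\Gamma$. Let $D_n$ be the product of the simple factors of level at most $n$. It is a finite normal subgroup of $\Gamma$.

**Proposition 4.4.** *Let $\psi$ be an injective endomorphism of $\Gamma$. If $\psi(D_n)\subset D_n$ for infinitely many $n$, then $\psi$ is surjective.*

*Proof.* Since $D_n$ is finite, $\psi$ restricts to an automorphism of $D_n$ for infinitely many $n$. It therefore permutes the simple factors. More precisely, for each $v$ it permutes the at most $m$ copies of $S_v$. It suffices to prove that a power of $\psi$ is surjective. Replacing $\psi$ by $\psi^{m!}$, we may thus assume that it restricts to an automorphism $\alpha_{a,v}$ of each simple factor.

Apply $\psi$ to $ghg^{-1}$, where $g\in\Gamma$ and $h$ lies in the simple factor at $(a,v)$. We find that $\psi(g)_{a,v}$ and $\alpha_{a,v}(g_{a,v})$ induce the same inner automorphism of $S_v$. As $S_v$ has trivial centre,
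$$\psi(g)_{a,v}=\alpha_{a,v}(g_{a,v}).$$
Hence $\psi$ preserves each $G(U_a)$. We may assume that $\Gamma=G(U)$ and drop the index $a$.

Let $L\ge1$ bound the lengths of the images of the generators under $\psi$. If $v$ has level $n$ with $R_n\ge2L$, Corollary 3.2 shows that $\alpha_v^2$ is conjugation by the image of a word of length at most $2L$. The finitely many remaining $\alpha_v$ have finite order. Consequently there are a power $\chi$ of $\psi$, a finite partition $U=U^1\sqcup\dots\sqcup U^J$, and words $\gamma_1,\dots,\gamma_J\in F$ such that $\chi$ acts on each coordinate $v\in U^k$ as conjugation by $\pi_v(\gamma_k)$.

The map $\chi$ induces an endomorphism of $\Gamma_k=G(U^1\cup\dots\cup U^k)$. The kernel of $\Gamma_k\to\Gamma_{k-1}$ is supported on $U^k$. On this normal subgroup, $\chi$ agrees with conjugation by the image of $\gamma_k$ in $\Gamma_k$, so it maps the kernel onto itself. By induction from $\Gamma_0=1$, the map $\chi$ is surjective on every $\Gamma_k$, including $\Gamma_J=\Gamma$. ∎

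To apply the criterion, we use the following notation. Given $\psi\in\operatorname{End}(\Gamma)$, let $\psi_{a,v}\colon\Gamma\to S_v$ be its coordinates. Let $\Theta_a\subset F$ be a finite set of words representing the $G(U_a)$-components of the images of the generators of $\Gamma$. Let $L\ge1$ bound the lengths of all these words. Then $\pi_v(\Theta_a)$ generates $\psi_{a,v}(\Gamma)$.

**Remark 4.5.** Suppose $n+1\ge L$, and let $T$ be a simple factor of level at most $n$. Then $\psi_{a,v}(T)$ is trivial or isomorphic to $T$, and it is normalized by $\pi_v(\Theta_a)$. Its elements have length at most $\ell=L\lambda_n$, and $4\ell\le R_{n+1}$. Thus, if $\psi_{a,v}(T)\ne1$ and $v$ has level greater than $n$, we can apply Lemma 4.3 repeatedly until we reach level $n$.

## 5. Proof of the main result

Put $r=m+1$. For $n\ge1$, let $V_n=\{n\}\times\{0,\dots,r\}$. All children of elements of $V_1$ are $o$. For $n\ge2$, set
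$$(n,k)[i]=\begin{cases}(n-1,k)&\text{if }i=k,\\(n-1,0)&\text{otherwise.}\end{cases}$$
No child is $\varnothing$. As a result, short words behave in the same way at all high levels.

**Lemma 5.1.** *Let $w\in F$ have length at most $\ell$, and let $1\le i\le r$. Each of the assertions $\sigma_v(w)=1$ and $\sigma_v(w)\in B_{v,i}$ has the same truth value for all $v$ of level greater than $\ell$.*

*Proof.* We use induction on $\ell$, the case $\ell=0$ being trivial. Let $\ell\ge1$, so that $v$ has level at least $2$.

First let $w$ be a word in $f_k,s_k,t_k$ for a single $k$. If it is a power of $f_k$, its triviality is independent of $v$. Indeed, $\sigma_v(f_k)$ has order exactly $e$, since one of its coordinates is $\pi_{v[k]}(s_1)$. Otherwise, by Lemma 4.1(2), we have $\sigma_v(w)=1$ if and only if $w$ is trivial in $W$ and $\pi_{v[k]}$ kills certain fixed words of length at most $\ell-1$. This condition is independent of $v$, by (4.1) and induction.

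For general $w$, the reduced form of $\sigma_v(w)$ is obtained by repeatedly deleting trivial syllables and merging adjacent syllables from the same factor. All syllables that occur have length at most $\ell$. The process is therefore the same for all $v$, which proves both assertions. ∎

*Proof of Theorem A.* Let $G=G\big(\bigcup_{n\ge1}V_n\big)$.

We first embed $G^{r+1}$ in $G^r$. Given $g_0,\dots,g_r\in G$, define $h_1,\dots,h_r\in\prod_vS_v$ by $(h_i)_v=1$ for $v\in V_1$, and by
$$(h_i)_v=\iota_{v,i}\big((g_0)_{v[i]},\dots,(g_r)_{v[i]}\big)$$
at all higher levels. Suppose that $g_a$ is represented by $w_a\in F$. By (4.3), $h_i$ agrees outside $V_1$ with the element represented by $\prod_a\varphi_{i,a}(w_a)$. Since $G$ contains $\prod_{v\in V_1}S_v$, we get $h_i\in G$.

The resulting homomorphism $G^{r+1}\to G^r$ is injective, because every element of level at least $1$ is a child of an element of the next level. Hence $G^{k+1}$ embeds in $G^k$ for all $k\ge r$. It follows that $G^r$ contains every finite power of $G$, and that $G^k$ is not co-Hopfian for $k\ge r$.

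Now let $\psi$ be an injective endomorphism of $\Gamma=G^m$, with $\Theta_1,\dots,\Theta_m$ and $L$ as in Section 4.4. Say that $\Theta_a$ has *type $i$ at $v$* if $\sigma_v(\Theta_a)$ generates a nontrivial subgroup of some conjugate $\gamma B_{v,i}\gamma^{-1}$. By (F2), there is at most one such $i$. By (F1), we may take $|\gamma|\le L$.

Apply Lemma 5.1 to the words $\gamma^{-1}w\gamma$ with $w\in\Theta_a$. It shows that the type, or its absence, is the same at all $v$ of level greater than $3L$. We refer to this common value as the type of $\Theta_a$. Fix $n>3L$.

**Claim.** *Let $T$ be a simple factor of level at most $n$. If $\psi_{a,v}(T)\ne1$ for some $v$ of level greater than $n$, then $\Theta_a$ has a type $i$, and $T$ embeds in $S_{(n,i)}$ or in $S_{(n,0)}$.*

*Proof of the Claim.* By Remark 4.5, Lemma 4.3 applies to $\psi_{a,v}(T)$ and yields an index $i$. Part (2) of the lemma shows that $\Theta_a$ has type $i$. Repeated use of part (1) embeds $T$ in $S_u$, where $u\in V_n$ is $v[i]$ or an iterated child of $v[i]$. The second coordinate of $v[i]$ lies in $\{0,i\}$, and this property passes to children. ∎

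Since $m<r$, some $k\in\{1,\dots,r\}$ is not the type of any $\Theta_a$. Put $y=(n,k)$, and let $T$ be one of the $m$ simple factors isomorphic to $S_y$. By (4.2), $T$ embeds in no $S_u$ with $u\neq y$ of level at most $n$. Together with the Claim, this shows that $\psi_{a,v}(T)=1$ for all $a$ and all $v\ne y$.

Thus $\psi$ maps the finite subgroup $S_y^m$ into itself, and hence onto itself. In particular, every $\psi_{a,y}$ is surjective. If some $\Theta_a$ had a type, then $\psi_{a,y}(\Gamma)$ would have order at most $|B_y|<|S_y|$. So no $\Theta_a$ has a type.

The Claim now gives $\psi(D_n)\subset D_n$. This holds for every $n>3L$, so $\psi$ is surjective by Proposition 4.4. Therefore $G^m$ is co-Hopfian, and so are its direct factors $G^k$ with $k\le m$. ∎

## 6. Applications

We apply the construction of Section 4 to a second diagram, in which the levels are distributed among $r$ groups in very long blocks.

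*Proof of Theorem B.* Let $V_n=\{n\}$, with $o=0$. For a colouring $\kappa\colon\mathbb N\to\{1,\dots,r\}$, set $n[i]=n-1$ if $i=\kappa(n-1)$, and $n[i]=\varnothing$ otherwise.

We define $\kappa$ and the tower together. Put $\kappa(0)=1$ and $N_1=0$. Once both are known up to level $N_h$, set
$$N_{h+1}=N_h+h\lambda_{N_h},\qquad\kappa(n)\equiv h\pmod r\quad\text{for }N_h<n\le N_{h+1},$$
and extend the tower to level $N_{h+1}$. Let
$$G_i=G(\{n\ge1:\kappa(n)=i\}).$$

Regard $P=G_1\times\dots\times G_r$ as a subgroup of $\prod_{n\ge1}S_n$. It contains $S_1$ and every sequence $(\pi_n(w))_{n\ge1}$ with $w\in F$. Define an injective endomorphism $\Psi$ of $\prod_{n\ge1}S_n$ by
$$\Psi(g)_1=1,\qquad\Psi(g)_n=\iota_{n,\kappa(n-1)}(g_{n-1},1,\dots,1)\quad(n\ge2).$$
If $g\in G_i$ is represented by $w$, then (4.3) gives $\Psi(g)_n=\pi_n(\varphi_{i,0}(w))$ for all $n\ge2$. Hence $\Psi(P)\subset P$. The inclusion is proper, because the first coordinate of $\Psi$ is trivial. Thus $P$ is not co-Hopfian, and neither is any group having $P$ as a direct factor.

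Conversely, let $\Gamma=\prod_iG_i^{m_i}$ with $m_k=0$ for some $k$. Let $\psi$ be an injective endomorphism of $\Gamma$, and take $L$ as in Section 4.4. Choose $h\ge L$ with $h\equiv k\pmod r$. Put $n=N_h$ and $\ell=L\lambda_n$, and note that $n+1\ge h\ge L$. The group $\Gamma$ has no coordinates of colour $k$. So each of its coordinates of level greater than $n$ has level greater than $N_{h+1}\ge n+\ell$.

Suppose that such a coordinate of $\psi$ is nontrivial on a simple factor $T$ of level at most $n$. The image of an involution of $T$ is then an involution of length at most $\ell$. By Remark 4.5, we can apply Lemma 4.3(1) at least $\ell$ times, and each application shortens this involution. This is impossible.

Hence $\psi(D_{N_h})\subset D_{N_h}$ for infinitely many $h$, and $\psi$ is surjective by Proposition 4.4. ∎

*Proof of Theorem C.* List the members of $\Delta$ as $\delta_1,\dots,\delta_r$, with repetitions if necessary so that $r\ge2$. Take $G_1,\dots,G_r$ from Theorem B, and set
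$$H_j=\prod_{i\,:\,j\notin\delta_i}G_i .$$
The group $G_i$ is absent from the resulting decomposition of $\prod_jH_j^{m_j}$ exactly when $\{j:m_j>0\}\subset\delta_i$. By Theorem B, the product is co-Hopfian if and only if this happens for some $i$. Since $\Delta$ is closed under taking subsets, this is equivalent to $\{j:m_j>0\}\in\Delta$. ∎
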